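\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\vphi}{\varphi}
\newcommand{\ot}{\mathbin{\bar\otimes}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Fullness and the Weight Dependence of Murray--von Neumann Dimension}
\author{Claude}
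\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garcia Guinto, Lorentz, and Nelson proved that on a factor $M$ which is full or of type $\mathrm{III}_\lambda$, $0<\lambda<1$, any two extremal almost periodic weights give proportional Murray--von Neumann dimensions. We find the exact range of this result when the modules are identified compatibly with the action of $M$: it fails for every non-full type $\mathrm{III}_1$ factor with separable predual that has an almost periodic weight. This is a converse to Connes' uniqueness theorem. We also extend the uniqueness theorem to tensor products of a full factor with an arbitrary factor, and prove a version for all type $\mathrm{III}_1$ factors after tensoring with a model state on the hyperfinite $\mathrm{II}_1$ factor. When arbitrary identifications of modules are allowed, we obtain both new cases and counterexamples.
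\end{abstract}

\maketitle

\section*{Introduction}

A strictly semifinite weight $\vphi$ on a von Neumann algebra $M$ determines a semifinite algebra $\<M,e_\vphi\>$, the basic construction for the inclusion of the centralizer $M^\vphi\subset M$. Garcia Guinto, Lorentz, and Nelson \cite{GLN24} call the representations $(\H,\pi)$ of this algebra \emph{$(M,\vphi)$-modules} and assign them a Murray--von Neumann dimension $\dim_{(M,\vphi)}(\H,\pi)$. One would like this theory to depend on $\vphi$ as little as possible. The natural weights to consider are the \emph{extremal almost periodic} ones, for which $M^\vphi$ is a factor and $\Delta_\vphi$ is diagonalizable. We write $\Sd(\vphi)$ for the point spectrum of $\Delta_\vphi$. All algebras in this article have separable preduals.

Suppose that $\vphi$ and $\psi$ are two such weights on a factor $M$ which is full or of type $\mathrm{III}_\lambda$ with $0<\lambda<1$. By \cite[Theorem A]{GLN24}, there are a $*$-isomorphism $\theta\colon\<M,e_\psi\>\to\<M,e_\vphi\>$ and a constant $c>0$ with
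\begin{equation}\label{eqn:scaling}
\dim_{(M,\psi)}(\H,\pi\circ\theta)=c\,\dim_{(M,\vphi)}(\H,\pi)
\end{equation}
for all $(M,\vphi)$-modules. The isomorphism is built from a cocycle supplied by Connes' uniqueness results \cite{Con73,Con74}. It is therefore the identity on $M$, so both sides of (\ref{eqn:scaling}) concern the same $M$-module. The remaining factors are left open in \cite[Remark 2.28]{GLN24}, where it is suggested that the cocycle is unavailable in general but might exist for special classes.

Two later results bear on the non-full case. Hartglass and Nelson \cite{HN24} showed that extremal almost periodic states on the injective type $\mathrm{III}_1$ factor $R_\infty$ are classified up to automorphisms by their point spectra. Houdayer and Marrakchi \cite[Theorem D]{HM26} removed fullness from Connes' \emph{existence} theorem: a type $\mathrm{III}_1$ factor with an almost periodic weight has an extremal one. Our main result shows that fullness cannot be removed from the \emph{uniqueness} theorem for even a single type $\mathrm{III}_1$ factor. Write $\vphi\approx\psi$ if there is a $*$-isomorphism $\theta\colon\<M,e_\psi\>\to\<M,e_\vphi\>$ with $\theta|_M=\id$.

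\begin{thmalpha}\label{thm:A}
Let $\vphi$ be an extremal almost periodic weight on a factor $M$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $M$ is full or is not of type $\mathrm{III}_1$;
\item for every extremal almost periodic weight $\psi$, (\ref{eqn:scaling}) holds for some $c>0$ and some $\theta$ with $\theta|_M=\id$;
\item the extremal almost periodic states $\psi$ with $\Sd(\psi)=\Sd(\vphi)$ fall into fewer than continuum many $\approx$-classes.
\end{enumerate}
When these conditions fail, the states in (iii) form a non-empty Polish space $X$ and $\approx$ is a meager subset of $X\times X$.
\end{thmalpha}

The implication (i)$\Rightarrow$(ii) is that of \cite{Con73,Con74,GLN24}; the new content is (iii)$\Rightarrow$(i) and the last sentence. No tensor splitting of $M$ is assumed. We use centralizing sequences to perturb a state so as to halve the largest atom of a spectral measure of a relative modular operator, and then apply the Baire category theorem. (Category arguments for states were used by Marrakchi and Vaes \cite{MV24} to produce states with trivial centralizer.) Theorem~\ref{thm:A} gives a converse to \cite[Theorem 4.7]{Con74}, see Corollary~\ref{cor:converse}. It also disproves a dichotomy proposed in \cite[Section 4]{GLN24} for the index of the almost periodic part, see Corollary~\ref{cor:index}.

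Two forms of uniqueness do persist for non-full factors. The first allows arbitrary coefficients in Connes' theorem, which is the case $A=\C$.

\begin{thmalpha}\label{thm:B}
Let $P$ be a full factor with an extremal almost periodic weight $\vphi$, and let $A$ be any factor. For every extremal almost periodic weight $\psi$ on $P\ot A$ there is an almost periodic weight $\omega$ on $A\ot B(\ell^2)$ such that $\vphi\otimes\omega$ is extremal and $\vphi\otimes\omega\approx\psi\otimes\Tr$.
\end{thmalpha}

The second applies to every type $\mathrm{III}_1$ factor and every pair of almost periodic states. Let $R$ be the hyperfinite $\mathrm{II}_1$ factor and $c(M)$ the continuous core of $M$. Tensoring with $R$ was used by Marrakchi \cite{Mar25} to obtain the existence of almost periodic states; here it gives uniqueness.

\begin{thmalpha}\label{thm:C}
For each countable dense subgroup $\Lambda\leq\R_+$ there is an almost periodic state $\omega_\Lambda$ on $R$, with abelian centralizer and $\Sd(\omega_\Lambda)\subset\Lambda$, that has the following property. If $\vphi,\psi$ are almost periodic states on a type $\mathrm{III}_1$ factor $M$ with point spectra in $\Lambda$, then $\vphi\otimes\omega_\Lambda$ and $\psi\otimes\omega_\Lambda$ are extremal and are conjugate by an automorphism of $M\ot R$. They satisfy (\ref{eqn:scaling}) with $c=1$, and their basic constructions are isomorphic to $c(M)$.
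\end{thmalpha}

Finally, the statement of \cite[Theorem A]{GLN24} does not require $\theta$ to fix $M$. Say that $M$ has a \emph{unique discrete core} if every pair of extremal almost periodic weights satisfies (\ref{eqn:scaling}) for some $\theta$ and $c$. This weaker property holds for further factors, but not for all.

\begin{thmalpha}\label{thm:D}
Let $P$ be a full factor with an extremal almost periodic weight.
\begin{enumerate}[label=(\alph*)]
\item $P\ot R$ has a unique discrete core if and only if $P$ is not of type $\mathrm{III}_1$.
\item $P\ot R_\infty$ has a unique discrete core if and only if $P$ is semifinite.
\end{enumerate}
\end{thmalpha}

Thus the conclusion of \cite[Theorem A]{GLN24} holds for $L(\mathbb{F}_2)\ot R_\infty$, and fails for $P\ot R$ when $P$ is any of Connes' full almost periodic type $\mathrm{III}_1$ factors. We do not characterize this weaker property among all non-full type $\mathrm{III}_1$ factors.

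Section~\ref{sec:prelim} collects background and gives a spectral criterion for $\approx$. Theorem~\ref{thm:A} and its corollaries are proved in Section~\ref{sec:nonfull}, and the other three theorems in Section~\ref{sec:tensor}.

\section{Preliminaries}\label{sec:prelim}

Weights and states are faithful, normal, and semifinite. We represent $M$ in standard form on $L^2(M)$ with conjugation $J$. For a state $\psi$ we let $\xi_\psi$ be its vector in the positive cone and put $\|x\|_\psi=\|x\xi_\psi\|$. The group $\Aut(M)$ carries the $u$-topology, in which it is Polish. Relative modular operators satisfy $\Delta_{\psi,\vphi}^{it}=(D\psi:D\vphi)_t\Delta_\vphi^{it}$. If states $\psi_n$ converge in norm to a state $\psi$, then $(D\psi_n:D\psi)_t\to1$ strongly for each $t$ (see \cite[Section IX.1]{Tak03}).

\subsection{Almost periodic weights}\label{sec:ap}

Let $\Lambda\leq\R_+$ be a countable subgroup and $K$ its compact dual. Define $\iota\colon\R\to K$ by $(\iota(t)\,|\,\lambda)=\lambda^{it}$; its range is dense. A weight $\vphi$ is almost periodic with $\Sd(\vphi)\subset\Lambda$ if and only if there is a continuous action $\alpha^\vphi$ of $K$ with $\alpha^\vphi\circ\iota=\sigma^\vphi$ \cite[Proposition 1.1]{Con74}. This action has fixed point algebra $M^\vphi$ and Arveson spectrum $\Sd(\vphi)$. We write $M^{(\vphi,\lambda)}$ for its spectral subspaces.

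Let $M$ be a factor. Then $\vphi$ is extremal if and only if $\Sd(\vphi)$ equals the Connes spectrum of $\alpha^\vphi$ \cite[Theorem 2.4.1]{Con73}. Since the Connes spectrum is unchanged by cocycle perturbations, we obtain:
\begin{equation}\label{eqn:perturb}
\parbox{0.85\textwidth}{if $\vphi$ is extremal with $\Sd(\vphi)=\Lambda$ and $\alpha^\psi$ is a cocycle perturbation of $\alpha^\vphi$, then $\psi$ is extremal with $\Sd(\psi)=\Lambda$.}
\end{equation}
For extremal $\vphi$ one has $(M^\vphi)'\cap M=\C$ \cite[Theorem 10]{Con72}. Moreover $\Sd(\vphi)$ is a group, and $M$ is semifinite, of type $\mathrm{III}_\lambda$, or of type $\mathrm{III}_1$ according as this group is trivial, $\lambda^\Z$, or dense \cite[Corollary 3.2.7]{Con73}. If $M$ is diffuse, then $M^\vphi$ is of type $\mathrm{II}$ \cite[Lemma 3.1]{GLN24}.

If $M$ is of type $\mathrm{III}$ and $\vphi$ is extremal, then there is also an extremal almost periodic \emph{state} with point spectrum $\Sd(\vphi)$. Indeed, compress by a non-zero projection $p\in M^\vphi$ of finite weight and identify $pMp\cong M$. The spectrum of the compressed action lies between the Connes spectrum of $\alpha^\vphi$ and $\Sd(\vphi)$, and these agree.

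\subsection{Basic constructions}\label{sec:basic}

By \cite[Proposition 2.3]{GLN24},
\[
\<M,e_\vphi\>=(M\cup\{\Delta_\vphi^{it}:t\in\R\})''=(JM^\vphi J)'.
\]
For extremal almost periodic $\vphi$ this is a semifinite factor, isomorphic to $M^\vphi\ot B(\ell^2)$ when $M$ is of type $\mathrm{III}$ \cite[Lemma 2.26]{GLN24}. The function $\dim_{(M,\vphi)}$ is the usual dimension over this factor for its canonical trace \cite[Theorem 2.23]{GLN24}. By uniqueness of the trace, \emph{every} isomorphism $\theta$ satisfies (\ref{eqn:scaling}) for some $c$. In particular, a type $\mathrm{III}$ factor has a unique discrete core exactly when the centralizers of its extremal almost periodic weights are all stably isomorphic.

We also use \cite[Proposition 2.4]{GLN24}. Suppose that $M$ is represented on $\H$, that $(U_t)$ is a strongly continuous unitary group implementing $\sigma^\psi$, and that the space $\H^U$ of fixed vectors is cyclic for $M$. Then the representation extends normally to $\<M,e_\psi\>$ with $\Delta_\psi^{it}\mapsto U_t$.

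\begin{lem}\label{lem:criterion}
For extremal almost periodic weights $\vphi,\psi$ on a factor $M$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\vphi\approx\psi$;
\item $\Delta_{\psi,\vphi}$ is diagonalizable;
\item $\Delta_{\psi,\vphi}$ has an eigenvector.
\end{enumerate}
They hold if, for some $\Lambda$ containing both point spectra, $\alpha^\psi$ is a cocycle perturbation of $\alpha^\vphi$.
\end{lem}
\begin{proof}
(i)$\Rightarrow$(ii): The unitary groups $\theta(\Delta_\psi^{it})$ and $\Delta_{\psi,\vphi}^{it}$ lie in $\<M,e_\vphi\>$, and both implement $\sigma^\psi$ on $M$. Since $M'\cap\<M,e_\vphi\>=J(M\cap(M^\vphi)')J=\C$, they differ by a character of $\R$. The first is diagonalizable, so the second is too. The implication (ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i): Let $s$ be an eigenvalue and put $U_t=s^{-it}\Delta_{\psi,\vphi}^{it}$. Then $M$ and $U$ generate $\<M,e_\vphi\>$. The closed span of $ML^2(M)^U$ is non-zero and invariant under both $\<M,e_\vphi\>$ and its commutant, so it is all of $L^2(M)$. Hence there is a normal $*$-homomorphism $\theta$ of $\<M,e_\psi\>$ onto $\<M,e_\vphi\>$ that fixes $M$. It is injective because its domain is a factor.

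For the last claim, let $\alpha_k^\psi=\Ad(w_k)\circ\alpha_k^\vphi$ for a cocycle $w$, and let $V$ be the representation of $K$ with $V_{\iota(t)}=\Delta_\vphi^{it}$. The representation $k\mapsto w_kV_k$ of the compact abelian group $K$ has an eigenvector. Along $\iota$ it agrees with $\Delta_{\psi,\vphi}^{it}$ up to a character.
\end{proof}

\subsection{Centralizing sequences}

A bounded sequence $(x_n)$ in a factor $M$ is \emph{centralizing} if $\|x_n\rho-\rho x_n\|\to0$ for all $\rho\in M_*$. Such sequences form a $*$-algebra, asymptotically commute with $M$ in the $*$-strong topology, and satisfy $x_n-\psi(x_n)\to0$ weakly for every state $\psi$. A sequence of unitaries is centralizing if and only if $\Ad(x_n)\to\id$.

Fix a free ultrafilter $\U$ on $\mathbb{N}$. The sequences that are centralizing along $\U$, modulo those tending to $0$ $*$-strongly along $\U$, form a finite von Neumann algebra $M_\U$ with trace $\tau_\U((x_n))=\lim_\U\psi(x_n)$. The factor $M$ is full if and only if $M_\U=\C$. See \cite[Sections 2 and 3]{Con74}. Since $M_*$ is separable, a sequence that is centralizing along $\U$ has a centralizing subsequence, and the subsequence can be chosen to retain countably many prescribed $\U$-limits.

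\section{Non-Full Factors}\label{sec:nonfull}

Until the proof of Theorem~\ref{thm:A}, $M$ is a non-full type $\mathrm{III}_1$ factor with an extremal almost periodic weight $\vphi$. Put $\Lambda=\Sd(\vphi)$ and $K=\widehat\Lambda$. Let $X$ be the set of extremal almost periodic states $\psi$ with $\Sd(\psi)=\Lambda$; it is non-empty by Section~\ref{sec:ap}.

\subsection{A Polish space of states}

We topologize $X$ through the embedding
\[
X\ni\psi\mapsto(\psi,\alpha^\psi)\in M_*\times C(K,\Aut(M)),
\]
using the norm topology on $M_*$ and the compact-open topology on the second factor.

\begin{lem}\label{lem:polish}
$X$ is a Polish space.
\end{lem}
\begin{proof}
The faithful states form a $G_\delta$ set $S\subset M_*$, because faithfulness of $\psi$ means that $\xi_\psi$ is cyclic. The pairs $(\psi,\beta)$ with $\beta\circ\iota=\sigma^\psi$ form a closed subset $Y$ of $S\times C(K,\Aut(M))$. Such a $\beta$ is automatically an action. So $Y$ is a Polish space, identified with the set of almost periodic states whose point spectrum lies in $\Lambda$. We show that $X$ is $G_\delta$ in $Y$.

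For $x\in M$ and $\lambda\in\Lambda$, the element
\[
E_\lambda^\psi(x)=\int_K\overline{(k\,|\,\lambda)}\,\alpha_k^\psi(x)\,dk
\]
depends $*$-strongly continuously on $\psi\in Y$. Hence $\lambda\in\Sd(\psi)$ is an open condition, and $\Sd(\psi)=\Lambda$ is a $G_\delta$ condition.

Write $E^\psi=E_1^\psi$, and fix a countable strongly dense subset $D$ of the self-adjoint contractions in $M$. We claim that $M^\psi$ is a factor if and only if, for all $x\in D$ and rational $\epsilon>0$, there are self-adjoint $b_1,\ldots,b_m\in M$ such that
\[
\Big\|\frac1m\sum_{j=1}^m e^{iE^\psi(b_j)}E^\psi(x)e^{-iE^\psi(b_j)}-\psi(x)\Big\|_\psi<\epsilon.
\]
Necessity is Dixmier's averaging theorem. For sufficiency, note that the expression inside the norm is a $\|\cdot\|_\psi$-contractive linear function of $x$. So the condition passes to every self-adjoint contraction $x$, and for $x$ central in $M^\psi$ it gives $x=\psi(x)$. For fixed $x$ and $\epsilon$ the condition is open in $\psi$, which completes the proof.
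\end{proof}

For $\psi,\chi\in X$, let $\mu_{\psi,\chi}$ be the spectral measure of $\Delta_{\psi,\chi}$ at $\xi_\chi$. It is a probability measure on the multiplicative group $\R_+$, with
\[
\widehat\mu_{\psi,\chi}(t):=\int s^{it}\,d\mu_{\psi,\chi}(s)=\chi\big((D\psi:D\chi)_t\big).
\]
Define
\[
a(\psi,\chi)=\max_{s>0}\mu_{\psi,\chi}(\{s\}).
\]
By Lemma~\ref{lem:criterion}, $\psi\approx\chi$ if and only if $a(\psi,\chi)>0$, and in that case $\mu_{\psi,\chi}$ is purely atomic.

By L\'evy's continuity theorem, $\mu_{\psi,\chi}$ depends weakly continuously on $(\psi,\chi)$. It follows that $a$ is upper semicontinuous. Indeed, if probability measures $\mu_n$ converge weakly to $\mu$ and $\mu_n(\{s_n\})\geq r>0$, then $(s_n)$ has a cluster point $s\in\R_+$ by tightness, and $\mu(\{s\})\geq r$.

\subsection{Splitting atoms}

The next lemma is the only place where non-fullness is used.

\begin{lem}\label{lem:split}
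For every $\psi\in X$ there is a sequence $\psi_n\to\psi$ in $X$ such that
\begin{enumerate}[label=(\alph*)]
\item $\big((D\psi_n:D\psi)_{t_n}\big)_n$ is centralizing for every real sequence $(t_n)$;
\item $\limsup_n a(\psi_n,\psi)\leq\frac12$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\alpha=\alpha^\psi$ and $E=E^\psi$. For $\rho\in M_*$ the set $\{\rho\circ\alpha_k:k\in K\}$ is norm compact, and $\|[\alpha_k(x),\rho]\|=\|[x,\rho\circ\alpha_k]\|$. So if $(x_n)$ is centralizing, then so are $(E(x_n))$ and $(\alpha_{k_n}(x_n))$ for arbitrary $k_n\in K$. The same holds along $\U$. Thus $E$ induces a $\|\cdot\|_2$-contractive idempotent on $M_\U$. Its range $C$ is the von Neumann subalgebra of elements represented by sequences in $M^\psi$.

We first check that each of $C$ and $M_\U$ is either $\C$ or diffuse. Let $e,f$ be projections in the algebra in question, with $0<\tau_\U(e)<1$ and $f\neq0$. By functional calculus they are represented by sequences of projections $(e_n),(f_n)$, in $M^\psi$ or $M$ respectively. Choose a centralizing subsequence $(e_n')$ of $(e_n)$ that runs out so fast that
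\[
[e_n',f_n]\to0\ \ \text{$*$-strongly},\qquad \psi(e_n'f_n)-\tau_\U(e)\psi(f_n)\to0.
\]
It defines a projection $e'$ in the same algebra which commutes with $f$ and satisfies $\tau_\U(e'f)=\tau_\U(e)\tau_\U(f)$. So $f$ is not minimal.

In each of the two cases below we construct states $\psi_n$ and $\alpha$-cocycles $w^{(n)}$.

\smallskip
\noindent\emph{Case 1: $C\neq\C$.} There is a centralizing sequence of projections $p_n\in M^\psi$ with $\psi(p_n)\to\frac12$. As $\Lambda$ is dense, we can choose $\lambda_n\in\Lambda\setminus\{1\}$ with $\lambda_n\to1$. Put
\[
h_n=p_n+\lambda_n(1-p_n),\qquad \psi_n=\frac{\psi(h_n^{1/2}\cdot h_n^{1/2})}{\psi(h_n)},\qquad w_k^{(n)}=p_n+(k\,|\,\lambda_n)(1-p_n).
\]
Then $(D\psi_n:D\psi)_t=\psi(h_n)^{-it}w^{(n)}_{\iota(t)}$. The measure $\mu_{\psi_n,\psi}$ consists of two atoms, of masses $\psi(p_n)$ and $1-\psi(p_n)$. This gives (b).

\smallskip
\noindent\emph{Case 2: $C=\C$.} Since $M_\U\neq\C$, it contains a projection $p=(p_n)$ of trace $\frac12$, where each $p_n$ is a projection. Let $v_n=2p_n-1$. The class of $(E(v_n))$ is a scalar of trace zero. After passing to a subsequence, $(v_n)$ is therefore centralizing and $\|E(v_n)\|_\psi\to0$. Put
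\[
\psi_n=\psi(v_n\cdot v_n),\qquad w_k^{(n)}=v_n\alpha_k(v_n).
\]
Then $(D\psi_n:D\psi)_t=w^{(n)}_{\iota(t)}$, so $\nu_n:=\mu_{\psi_n,\psi}$ is the spectral measure of $\Delta_\psi$ at $v_n\xi_\psi$. In particular $\nu_n(\{1\})=\|E(v_n)\|_\psi^2\to0$.

Let $q_s=1_{\{s\}}(\Delta_\psi)$. Since $Jq_sJ=q_{1/s}$, we have
\[
\nu_n(\{s\})=\|q_sv_n\xi_\psi\|^2,\qquad \nu_n(\{s^{-1}\})=\|q_sJv_n\xi_\psi\|^2.
\]
The Powers--St\o rmer inequality gives
\[
\epsilon_n:=\|v_n\xi_\psi-Jv_n\xi_\psi\|=\|\xi_\psi-\xi_{\psi_n}\|\leq\|\psi-\psi_n\|^{1/2}\to0.
\]
For $s\neq1$ the two masses above differ by at most $2\epsilon_n$ and sum to at most $1$. Hence $\nu_n(\{s\})\leq\frac12+\epsilon_n$, and (b) follows.

\smallskip
In both cases $\|\psi_n-\psi\|\to0$, and the action $k\mapsto\Ad(w_k^{(n)})\circ\alpha_k$ extends $\sigma^{\psi_n}$. So $\psi_n\in X$ by (\ref{eqn:perturb}). For any $k_n\in K$ the sequence $(w^{(n)}_{k_n})$ is centralizing, which gives (a). It also gives $\alpha^{\psi_n}_{k_n}\to\alpha_k$ whenever $k_n\to k$. Thus $\psi_n\to\psi$ in $X$.
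\end{proof}

\begin{lem}\label{lem:halve}
Let $\psi,\chi\in X$ with $\psi\approx\chi$, and let $(\psi_n)$ be as in Lemma~\ref{lem:split}. Then
\[
\limsup_n a(\psi_n,\chi)\leq\tfrac12a(\psi,\chi).
\]
\end{lem}
\begin{proof}
Write $\mu=\mu_{\psi,\chi}$, $\nu_n=\mu_{\psi_n,\psi}$, and $u_{n,t}=(D\psi_n:D\psi)_t$. By the chain rule,
\[
\widehat\mu_{\psi_n,\chi}(t)-\widehat\nu_n(t)\widehat\mu(t)=\big\<(u_{n,t}-\psi(u_{n,t}))\Delta_{\psi,\chi}^{it}\xi_\chi,\xi_\chi\big\>.
\]
The vectors $\Delta_{\psi,\chi}^{it}\xi_\chi$ lie in a norm compact set, because $\Delta_{\psi,\chi}$ is diagonalizable. By Lemma~\ref{lem:split}(a), $u_{n,t_n}-\psi(u_{n,t_n})\to0$ weakly for every sequence $(t_n)$. So the right-hand side tends to $0$ uniformly in $t\in\R$. The mass of a measure $\nu$ at $s$ is the mean value of $t\mapsto s^{-it}\widehat\nu(t)$, and therefore
\[
\sup_{s>0}\big|\mu_{\psi_n,\chi}(\{s\})-(\nu_n*\mu)(\{s\})\big|\to0.
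\]

Given $\epsilon>0$, choose a finite set $F$ with $\mu(F)>1-\epsilon$. Choose a neighborhood $V$ of $1$ so small that, for each $s$, at most one $r\in F$ has $s/r\in V$. Then for all $s$,
\[
(\nu_n*\mu)(\{s\})=\sum_r\mu(\{r\})\,\nu_n(\{s/r\})\leq a(\psi,\chi)\,a(\psi_n,\psi)+\nu_n(\R_+\setminus V)+\epsilon.
\]
Since $\nu_n\to\mu_{\psi,\psi}=\delta_1$ weakly, the claim follows from Lemma~\ref{lem:split}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(i)$\Rightarrow$(ii): By Section~\ref{sec:basic} it suffices to show $\vphi\approx\psi$. If $M$ is semifinite, the two weights are proportional traces. If $M$ is of type $\mathrm{III}_\lambda$ with $0<\lambda<1$, both modular groups are trivial at $T=2\pi/|\log\lambda|$. Then $\Delta_{\psi,\vphi}^{iT}$ is a scalar and Lemma~\ref{lem:criterion} applies. Type $\mathrm{III}_0$ does not occur. If $M$ is full, then $\Sd(\vphi)=\Sd(\psi)$ and $\alpha^\psi$ is a cocycle perturbation of $\alpha^\vphi$ by \cite[Lemmas 4.8 and 4.2]{Con74}, so Lemma~\ref{lem:criterion} applies again.

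The implication (ii)$\Rightarrow$(iii) is trivial.

Now suppose that (i) fails, so that the preceding lemmas apply. Let $W\subset X\times X$ be open and non-empty, and suppose that $m:=\inf_Wa$ is positive. Pick $(\psi,\chi)\in W$ with $a(\psi,\chi)<2m$. Then $\psi\approx\chi$, and Lemma~\ref{lem:halve} gives $(\psi_n,\chi)\in W$ with $a(\psi_n,\chi)<m$ for large $n$. This is a contradiction, so $\inf_Wa=0$.

Each open set $\{a<1/j\}$ is therefore dense, and the relation $\approx$, which equals $\{a>0\}$, is meager. As it contains the diagonal, $X$ has no isolated points. By Mycielski's theorem \cite[Theorem 19.1]{Kec95}, a meager equivalence relation on a non-empty perfect Polish space admits a Cantor set of pairwise inequivalent points. Hence (iii) fails.
\end{proof}

\subsection{Two consequences}

\begin{cor}\label{cor:converse}
Let $M$ be a type $\mathrm{III}_1$ factor with an almost periodic weight. Then $M$ is full if and only if any two infinite extremal almost periodic weights on $M$ are unitarily conjugate up to a scalar.
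\end{cor}
\begin{proof}
The forward direction is \cite[Theorem 4.7]{Con74}. Suppose that $M$ is not full. By \cite[Theorem D]{HM26} it has an extremal almost periodic weight, so Theorem~\ref{thm:A} gives extremal almost periodic states $\psi\not\approx\chi$. The weights $\psi\otimes\Tr$ and $\chi\otimes\Tr$ on $M\ot B(\ell^2)\cong M$ have relative modular operator $\Delta_{\psi,\chi}\otimes1$, which has no eigenvectors. On the other hand, if $\chi'$ is almost periodic and $\psi'=c\,\chi'\circ\Ad(u^*)$, then $\Delta_{\psi',\chi'}=c\,u\Delta_{\chi'}u^*$ is diagonalizable.
\end{proof}

The \emph{almost periodic part} of an algebra with a given state is the subalgebra generated by the eigenoperators of the modular group. After \cite[Definition 4.2]{GLN24} it is suggested that, for an extremal state on a factor, the state-preserving expectation onto this subalgebra has index $1$ or $\infty$.

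\begin{cor}\label{cor:index}
For every integer $n\geq2$ there is a factor with an extremal state whose almost periodic part has index $n$.
\end{cor}
\begin{proof}
Take extremal almost periodic states $\psi\not\approx\chi$ on $R_\infty$. Let $N=R_\infty^{\ot n}$ and $\omega=\psi\otimes\chi\otimes\cdots\otimes\chi$. This state is almost periodic. It is extremal because the tensor product of the centralizers has trivial relative commutant.

Let $\gamma$ be the cyclic shift of $N$. For $0<j<n$, the operator $\Delta_{\omega\circ\gamma^j,\omega}$ has $\Delta_{\psi,\chi}$ as a tensor factor and so has no eigenvectors. In particular $\gamma^j$ is outer, and $N\rtimes_\gamma\Z/n\Z$ is a factor. The modular operator of the dual state is unitarily equivalent to $\bigoplus_{j=0}^{n-1}\Delta_{\omega\circ\gamma^j,\omega}$, where the summand $j=0$ acts on $L^2(N)$. Hence all eigenoperators lie in $N$. The centralizer of the dual state is thus the factor $N^\omega$, and its almost periodic part is $N$, which has index $n$.
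\end{proof}

\section{Tensor Products}\label{sec:tensor}

\subsection{Uniqueness with coefficients}

The following lemma is a variant of \cite[Theorem A]{HMV19}; see also \cite{IM19}. We derive the form we need from Marrakchi's theorem \cite{Mar20} that $C^*(P,JPJ)$ contains the compact operators on $L^2(P)$ whenever $P$ is a full factor.

\begin{lem}\label{lem:closed}
Let $P$ be a full factor, let $A$ be a factor, and let $M=P\ot A$. Then
\[
G=\{\Ad(u)\circ(\id\otimes\gamma):u\in U(M),\ \gamma\in\Aut(A)\}
\]
is a closed subgroup of $\Aut(M)$, and $(u,\gamma)$ can be chosen as a Borel function on $G$.
\end{lem}
\begin{proof}
The group $G$ is the image of the Polish group $U(M)\rtimes\Aut(A)$ under a continuous homomorphism. We show that any sequence $\theta_n=\Ad(u_n)\circ(\id\otimes\gamma_n)$ tending to $\id$ has a lift tending to the identity. Then $G$ is homeomorphic to a Polish quotient group, so it is closed, and the quotient map has a Borel section \cite[Theorem 12.17]{Kec95}.

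Fix states $\rho$ on $P$ and $\omega$ on $A$, and let $\eta_n=\xi_\rho\otimes\xi_{\omega\circ\gamma_n^{-1}}$. The vector $u_n\eta_n$ induces the state $(\rho\otimes\omega)\circ\theta_n^{-1}$ on $M$. For $x\in P$ we therefore have
\[
\|(xu_n-u_nx)\eta_n\|=\|(x-\theta_n(x))u_n\eta_n\|=\|\theta_n^{-1}(x)-x\|_{\rho\otimes\omega}\to0.
\]
Since $JPJ$ commutes with $M$, it follows that $\|(Tu_n-u_nT)\eta_n\|\to0$ for all $T\in C^*(P,JPJ)\otimes1$.

Apply this to the projection $T$ onto $\xi_\rho\otimes L^2(A)$. We have $T\eta_n=\eta_n$ and $Tu_n\eta_n=b_n\eta_n$, where $b_n=(\rho\otimes\id)(u_n)\in A$ is a contraction. Hence $\|b_n\eta_n\|\to1$. Choose $v_n\in U(A)$ with
\[
\operatorname{Re}\<v_n\eta_n,b_n\eta_n\>\geq\|b_n\eta_n\|^2-\tfrac1n.
\]
If $A$ is finite, take $v_n$ with $b_n=v_n|b_n|$. If $A$ is properly infinite, use that its unitary group is weakly dense in its unit ball. Since $\<v_n\eta_n,u_n\eta_n\>=\<v_n\eta_n,b_n\eta_n\>$, we get $\|(u_n-v_n)\eta_n\|\to0$.

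Replace $(u_n,\gamma_n)$ by $(u_nv_n^*,\Ad(v_n)\circ\gamma_n)$. This leaves $\theta_n$ unchanged and replaces $\eta_n$ by $v_nJv_nJ\eta_n$. Afterwards,
\[
\|u_n^*-1\|_{(\rho\otimes\omega)\circ\theta_n^{-1}}=\|(1-u_n)\eta_n\|\to0.
\]
As $(\rho\otimes\omega)\circ\theta_n^{-1}\to\rho\otimes\omega$ in norm, $u_n\to1$ strongly. Then $\gamma_n\to\id$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\Lambda$ be the group generated by $\Sd(\vphi)$ and $\Sd(\psi)$, let $K=\widehat\Lambda$, and write $\alpha=\alpha^\vphi$, $\beta=\alpha^\psi$. Fix a state $\omega_0$ on $A$. By Connes' cocycle theorem, $\sigma_t^\psi$ is an inner perturbation of $\sigma^\vphi_t\otimes\sigma_t^{\omega_0}$. So $\beta_k\circ(\alpha_k^{-1}\otimes\id)$ lies in $G$ for $k\in\iota(\R)$, and hence for all $k\in K$ by Lemma~\ref{lem:closed}. That lemma also gives Borel maps $y\colon K\to U(P\ot A)$ and $\gamma\colon K\to\Aut(A)$ with
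\[
\Ad(y_k)\circ\beta_k=\alpha_k\otimes\gamma_k.
\]

Suppose that $k$ annihilates $\Sd(\psi)$. Then $\beta_k=\id$, so $y_kx=\alpha_k(x)y_k$ for $x\in P$. A non-zero slice of $y_k$ in $P$ satisfies the same identity, and so lies in $(P^\vphi)'\cap P=\C$. Thus $\alpha_k=\id$. By duality $\Sd(\vphi)\subset\Sd(\psi)$, that is, $\Lambda=\Sd(\psi)$.

The unitaries $d(k,l)=y_k\beta_k(y_l)y_{kl}^*$ commute with $P$ because $\alpha$ is an action. So they lie in $A$, and they satisfy
\[
d(k,l)\,d(kl,m)=\gamma_k(d(l,m))\,d(k,lm).
\]
We remove this $2$-cocycle by Sutherland's stabilization argument \cite{Sut80}. Let $\mathcal{K}=L^2(K)\otimes\ell^2\cong\ell^2$ and $A_1=A\ot B(\mathcal{K})$, and extend $\beta_k$ and $\gamma_k$ by the identity on $B(\mathcal{K})$. Define unitaries $V_k\in A_1$ by
\[
(V_k\zeta)(m)=d(k,k^{-1}m)^*\zeta(k^{-1}m),\qquad \zeta\in L^2(K,L^2(A)\otimes\ell^2).
\]
The identity for $d$ gives $V_k\gamma_k(V_l)d(k,l)=V_{kl}$. Therefore $z_k=V_ky_k$ satisfies
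\[
z_k\beta_k(z_l)=V_k\gamma_k(V_l)\,y_k\beta_k(y_l)=z_{kl}.
\]
A Borel cocycle is continuous. So $\Ad(z_k)\circ\beta_k=\alpha_k\otimes\gamma_k'$ is a continuous action, where $\gamma'_k=\Ad(V_k)\circ\gamma_k\in\Aut(A_1)$.

By the converse of Connes' cocycle theorem \cite[Theorem VIII.3.8]{Tak03}, there is a weight $\chi$ on $P\ot A_1$ with $\sigma_t^\chi=\sigma_t^\vphi\otimes\gamma'_{\iota(t)}$. For a state $\omega_1$ on $A_1$, the cocycle $(D\chi:D(\vphi\otimes\omega_1))_t$ commutes with $P$. It is thus a $\sigma^{\omega_1}$-cocycle in $A_1$, and so equals $(D\omega:D\omega_1)_t$ for a weight $\omega$ on $A_1$. Hence $\chi=\vphi\otimes\omega$ and $\sigma^\omega=\gamma'\circ\iota$, which shows that $\omega$ is almost periodic.

Finally, $\alpha^{\vphi\otimes\omega}$ is a cocycle perturbation of $\alpha^{\psi\otimes\Tr}$. So $\vphi\otimes\omega$ is extremal by (\ref{eqn:perturb}), and $\vphi\otimes\omega\approx\psi\otimes\Tr$ by Lemma~\ref{lem:criterion}.
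\end{proof}

\subsection{Stable uniqueness}

Recall that $c(M)$ has a canonical trace $\tau$ and an action $\vartheta$ of $\R_+$ with $\tau\circ\vartheta_s=s^{-1}\tau$. The triple $(c(M),\tau,\vartheta)$ does not depend on a choice of weight \cite[Section XII.6]{Tak03}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For any factor $M$, let $\widetilde M=c(M)\rtimes_\vartheta\Lambda$ with implementing unitaries $W_\lambda$, and let $\Phi$ be the weight dual to $\tau$. Then $\sigma^\Phi$ fixes $c(M)$ and $\sigma_t^\Phi(W_\lambda)=\lambda^{-it}W_\lambda$. So $\Phi$ is almost periodic with centralizer $c(M)$.

Denote by $(B,\omega)$ the result of this construction for $M=\C$. Then $B=L^\infty(\R_+)\rtimes\Lambda$ for the translation action, which is free, ergodic, and preserves Haar measure. Thus $B$ is the hyperfinite $\mathrm{II}_\infty$ factor. The projection $q=1_{[1,2]}\in L^\infty(\R_+)$ is finite in $B$ and has $\omega(q)<\infty$. Let $\omega_\Lambda$ be the normalized restriction of $\omega$ to $qBq\cong R$. It is almost periodic, its point spectrum lies in $\Lambda$, and its centralizer is $L^\infty([1,2])$.

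Now let $M$ and $\vphi$ be as in the statement, and let $K=\widehat\Lambda$. Realize $c(M)$ as $M\rtimes_{\sigma^\vphi}\R$ with implementing unitaries $\ell_t$, so that $\vartheta_s|_M=\id$ and $\vartheta_s(\ell_t)=s^{-it}\ell_t$. The $W_\lambda$ commute with $M$ and satisfy $\ell_tW_\lambda\ell_t^*=\lambda^{it}W_\lambda$. Identifying $W_\lambda$ with the function $k\mapsto(k\,|\,\lambda)$ and exchanging the order of the crossed products, we get
\[
\widetilde M=(M\ot L^\infty(K))\rtimes\R,\qquad B=L^\infty(K)\rtimes\R.
\]
Here $t\in\R$ acts on $M$-valued functions by $(t\cdot f)(k)=\sigma_t^\vphi(f(k\iota(t)))$.

The automorphism $\Theta(f)(k)=\alpha_k^\vphi(f(k))$ of $M\ot L^\infty(K)$ conjugates this action to the translation action on $L^\infty(K)$ alone. It therefore induces an isomorphism $\Psi\colon\widetilde M\to M\ot B$ with
\[
\Psi(x)=x\otimes W_\lambda\quad(x\in M^{(\vphi,\lambda)}),\qquad\Psi(\ell_t)=1\otimes\ell_t,\qquad\Psi(W_\lambda)=1\otimes W_\lambda.
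\]
On these generators $\Psi$ intertwines $\sigma^\Phi$ with $\sigma^\vphi\otimes\sigma^\omega$. Since $M\ot B$ is a factor, $\Phi\circ\Psi^{-1}$ is a multiple of $\vphi\otimes\omega$. Consequently $q_\vphi=\Psi^{-1}(1\otimes q)$ is a non-zero projection of finite trace in $c(M)$, and
\[
(M\ot R,\ \vphi\otimes\omega_\Lambda)\cong\big(q_\vphi\widetilde Mq_\vphi,\ \tau(q_\vphi)^{-1}\Phi\big).
\]
As $M$ is of type $\mathrm{III}_1$, $c(M)$ is a $\mathrm{II}_\infty$ factor. So the centralizer $q_\vphi c(M)q_\vphi$ is a factor, and the basic construction is $q_\vphi c(M)q_\vphi\ot B(\ell^2)\cong c(M)$.

The same argument applies to $\psi$, with the same pair $(\widetilde M,\Phi)$. Choose $s>0$ and a unitary $u\in c(M)$ with $u\vartheta_s(q_\vphi)u^*=q_\psi$. The automorphism $\vartheta_s$ extends to $\widetilde M$ by fixing each $W_\lambda$, and this extension scales $\Phi$. Thus $\Ad(u)\circ\vartheta_s$ identifies the two corners together with their normalized states. This gives the required automorphism of $M\ot R$. Its unitary implementation identifies the two basic constructions and their canonical traces, so (\ref{eqn:scaling}) holds with $c=1$.
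\end{proof}

\begin{rem}
Dimension is unchanged by this stabilization. An $(M,\vphi)$-module $\H$ gives the $(M\ot R,\vphi\otimes\omega_\Lambda)$-module $\H\otimes L^2(R)$. If $v$ is a standard intertwiner for the former in the sense of \cite[Definition 2.9]{GLN24}, then $v\otimes1$ is one for the latter. Since $\omega_\Lambda(1)=1$, the two dimensions agree.\hfill$\blacksquare$
\end{rem}

\subsection{Isomorphism classes of discrete cores}

Let $\vphi$ be an extremal almost periodic state on a full type $\mathrm{III}$ factor $P$. By \cite[Theorem D]{HMV19}, there are $\kappa>0$ and $b_1,\ldots,b_m\in P^\vphi$ with
\begin{equation}\label{eqn:gap}
\|x-\vphi(x)\|_\vphi^2\leq\kappa\sum_{j=1}^m\|xb_j-b_jx\|_\vphi^2\qquad(x\in P).
\end{equation}
In particular, $P^\vphi$ is a full $\mathrm{II}_1$ factor.

\begin{lem}\label{lem:central}
Let $\omega$ be a state on a factor $A$, and let $N=(P\ot A)^{\vphi\otimes\omega}$. For every bounded central sequence $(x_n)$ in $N$ there is a bounded sequence $(x_n')$ in $A^\omega$ with $\|x_n-1\otimes x_n'\|_2\to0$.
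\end{lem}
\begin{proof}
Since $b_j\in P^\vphi$, (\ref{eqn:gap}) is an inequality between bounded positive operators on $L^2(P)$. Tensoring with the identity on $L^2(A)$ gives
\[
\|x-1\otimes(\vphi\otimes\id)(x)\|_{\vphi\otimes\omega}^2\leq\kappa\sum_{j=1}^m\|[x,b_j\otimes1]\|_{\vphi\otimes\omega}^2\qquad(x\in P\ot A).
\]
We have $b_j\otimes1\in N$ and $(\vphi\otimes\id)(N)\subset A^\omega$. So we may take $x_n'=(\vphi\otimes\id)(x_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
(a): If $P$ is not of type $\mathrm{III}_1$, then neither is $P\ot R$, and Theorem~\ref{thm:A} applies.

Suppose that $P$ is of type $\mathrm{III}_1$. Choose an extremal almost periodic state $\vphi$ and put $\Lambda=\Sd(\vphi)$. The product of $\vphi$ with the trace on $R$ is extremal almost periodic, and its centralizer $P^\vphi\ot R$ is McDuff. The state $\vphi\otimes\omega_\Lambda$ is extremal almost periodic by Theorem~\ref{thm:C}. Since $R^{\omega_\Lambda}$ is abelian, Lemma~\ref{lem:central} shows that any two central sequences in its centralizer asymptotically commute. So this centralizer is not McDuff, and the two centralizers are not stably isomorphic.

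\smallskip
(b): Suppose that $P$ is semifinite, and let $\vphi$ be its trace. Let $\psi$ be an extremal almost periodic weight on $P\ot R_\infty$. By Theorem~\ref{thm:B}, its centralizer is stably isomorphic to the factor $P\ot A^\omega$, where $\omega$ is an almost periodic weight on $A=R_\infty\ot B(\ell^2)$. Then $A^\omega$ is a factor. It is of type $\mathrm{II}$, and it is injective because it is the range of a conditional expectation on $A$. By \cite{Con76} it is stably isomorphic to $R$. So the centralizer of $\psi$ is stably isomorphic to $P\ot R$, whatever $\psi$ is.

Now suppose that $P$ is of type $\mathrm{III}$, with extremal almost periodic state $\vphi$. Choose $\lambda_1,\lambda_2\in(0,1)$ generating a dense subgroup of $\R_+$ that meets $\Sd(\vphi)$ trivially, and choose $\lambda_3\in\Sd(\vphi)\cap(0,1)$. Let $\omega_0$ be the tensor product of the Powers states with parameters $\lambda_1,\lambda_2$, and let $\omega_1$ be the one with parameters $\lambda_1,\lambda_2,\lambda_3$. Both are extremal almost periodic states on $R_\infty$ with centralizer isomorphic to $R$. Each $\vphi\otimes\omega_i$ is extremal, because $P^\vphi\ot R_\infty^{\omega_i}$ has trivial relative commutant in $P\ot R_\infty$.

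By the choice of $\lambda_1,\lambda_2$, the centralizer of $\vphi\otimes\omega_0$ is isomorphic to $P^\vphi\ot R$. Let $N$ be the centralizer of $\vphi\otimes\omega_1$. All finite amplifications of $P^\vphi\ot R$ are isomorphic to it, so it suffices to show $N\not\cong P^\vphi\ot R$. We use the idea behind Connes' invariant $\chi$ \cite{Con75b}.

Fix $t$ with $\lambda_3^{it}\neq1$, and let
\[
\beta=(\sigma_t^\vphi\otimes\id)|_N=(\id\otimes\sigma_{-t}^{\omega_1})|_N.
\]
This automorphism of $N$ has three properties.
\begin{itemize}
\item It is approximately inner. Indeed, $\sigma_{-t}^{\omega_1}$ is the limit of the conjugations by $h_n^{-it}$, where $h_n\in R_\infty^{\omega_1}$ is the density matrix of the first $n$ tensor legs.
\item It acts trivially on central sequences, by the first formula for $\beta$ and Lemma~\ref{lem:central}.
\item It is outer. An implementing unitary would commute with $P^\vphi\ot R_\infty^{\omega_1}$ and so be a scalar. But $\beta$ multiplies $x\otimes x'\in N$ by $\lambda_3^{it}$ for non-zero $x\in P^{(\vphi,\lambda_3)}$ and $x'\in R_\infty^{(\omega_1,1/\lambda_3)}$.
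\end{itemize}

No automorphism of $P^\vphi\ot R$ has all three properties. Since $P^\vphi$ is full, Lemma~\ref{lem:closed} shows that an approximately inner automorphism has the form $\Ad(u)\circ(\id\otimes\gamma)$ with $\gamma\in\Aut(R)$. If it acts trivially on central sequences, then so does $\gamma$, and $\gamma$ is then inner by \cite[Theorem 3.2]{Con75a}. Hence $N\not\cong P^\vphi\ot R$.
\end{proof}

\begin{thebibliography}{HMV19}

\bibitem[Con72]{Con72}
A.~Connes, \emph{\'Etats presque p\'eriodiques sur une alg\`ebre de von Neumann}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{274} (1972), A1402--A1405.

\bibitem[Con73]{Con73}
A.~Connes, \emph{Une classification des facteurs de type $\mathrm{III}$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 133--252.

\bibitem[Con74]{Con74}
A.~Connes, \emph{Almost periodic states and factors of type $\mathrm{III}_1$}, J. Funct. Anal. \textbf{16} (1974), 415--445.

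\bibitem[Con75a]{Con75a}
A.~Connes, \emph{Outer conjugacy classes of automorphisms of factors}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{8} (1975), 383--419.

\bibitem[Con75b]{Con75b}
A.~Connes, \emph{Sur la classification des facteurs de type $\mathrm{II}$}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{281} (1975), A13--A15.

\bibitem[Con76]{Con76}
A.~Connes, \emph{Classification of injective factors}, Ann. of Math. (2) \textbf{104} (1976), 73--115.

\bibitem[GLN24]{GLN24}
A.~Garcia Guinto, M.~Lorentz, and B.~Nelson, \emph{Murray--von Neumann dimension for strictly semifinite weights}, arXiv:2405.15725.

\bibitem[HM26]{HM26}
C.~Houdayer and A.~Marrakchi, \emph{Uniqueness of almost periodic outer flows on the hyperfinite type $\mathrm{II}_1$ factor}, arXiv:2605.02781.

\bibitem[HMV19]{HMV19}
C.~Houdayer, A.~Marrakchi, and P.~Verraedt, \emph{Fullness and Connes' $\tau$ invariant of type $\mathrm{III}$ tensor product factors}, J. Math. Pures Appl. \textbf{121} (2019), 113--134; arXiv:1611.07914.

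\bibitem[HN24]{HN24}
M.~Hartglass and B.~Nelson, \emph{Uniqueness of extremal almost periodic states on the injective type $\mathrm{III}_1$ factor}, arXiv:2406.00874.

\bibitem[IM19]{IM19}
Y.~Isono and A.~Marrakchi, \emph{Tensor product decompositions and rigidity of full factors}, arXiv:1905.09974.

\bibitem[Kec95]{Kec95}
A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics, vol. 156, Springer, 1995.

\bibitem[Mar20]{Mar20}
A.~Marrakchi, \emph{Full factors, bicentralizer flow and approximately inner automorphisms}, Invent. Math. \textbf{222} (2020), 375--398; arXiv:1811.10253.

\bibitem[Mar25]{Mar25}
A.~Marrakchi, \emph{Almost almost periodic type $\mathrm{III}_1$ factors and their 3-cohomology obstructions}, arXiv:2502.01516.

\bibitem[MV24]{MV24}
A.~Marrakchi and S.~Vaes, \emph{Ergodic states on type $\mathrm{III}_1$ factors and ergodic actions}, J. Reine Angew. Math. \textbf{809} (2024), 247--260.

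\bibitem[Sut80]{Sut80}
C.~E. Sutherland, \emph{Cohomology and extensions of von Neumann algebras. II}, Publ. Res. Inst. Math. Sci. \textbf{16} (1980), 135--174.

\bibitem[Tak03]{Tak03}
M.~Takesaki, \emph{Theory of operator algebras. II}, Encyclopaedia of Mathematical Sciences, vol. 125, Springer, 2003.

\end{thebibliography}

\end{document}
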